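\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\cont{\mathfrak{c}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\du[1]{\widehat{#1}}

\title[Compact subsets of $\Hom(\Z^\N,\Z)$ are finite]{A proof by descent that compact subsets of $\Hom(\Z^\N,\Z)$ are finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ferrer, Hern\'andez and Shakhmatov that every compact subset of $G=\Hom(\Z^\N,\Z)$, in the topology of pointwise convergence, is finite. Their proof rests on Specker's description of $G$ and on Namioka's joint continuity theorem. Ours quotes no theorem: one application of the triangle inequality shows that an infinite pointwise bounded subset of $G$ would yield an infinite strictly decreasing sequence of non-negative integers. Specker's theorem comes out as a special case, and the non-reflexivity of $G$ follows by a direct computation.
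\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\mathbb{R}/\Z$. The {\em dual group\/} $\du{A}$ of an abelian topological group $A$ consists of the continuous homomorphisms $A\to\T$, called {\em characters\/}, and carries the compact-open topology. The group $A$ is {\em reflexive\/} if the evaluation map $\alpha_A:A\to\du{\du{A}}$ is a topological isomorphism.

Galindo, Recoder-N\'u\~nez and Tkachenko \cite[Problem 11]{GRT} asked whether a closed subgroup of $\Z^\cont$ of countable pseudocharacter can fail to be reflexive. Ferrer, Hern\'andez and Shakhmatov \cite{FHS} showed that $G=\Hom(\Z^\N,\Z)$, with the topology of pointwise convergence, is such a group. They derived this from their main theorem \cite[Theorem 3.1]{FHS}, according to which $G$ has no infinite compact subsets.

The proof in \cite{FHS}, which is the only one we have found in the literature, starts from Specker's theorem \cite{Specker} that each member of $G$ depends on finitely many coordinates. This makes the evaluation map $\Z^\N\times K\to\Z$ separately continuous for a compact $K\subseteq G$. Namioka's theorem \cite{Namioka} and a covering argument then show that one finite set of coordinates serves for all members of $K$. One can replace Namioka's theorem by the Baire category or gliding hump argument familiar from the Banach-Steinhaus theorem, but Specker's theorem still has to be proved first.

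We replace both stages by a single argument, which treats all of $K$ at the same cost as one homomorphism. It uses only the integer-valued seminorm $\|x\|=\max_{g\in K}|g(x)|$. Neither Baire category nor the continuity of the members of $G$ is needed, and compactness serves only to make this maximum exist. The whole proof consists of Fact~\ref{seminorm} and the two claims in Section~\ref{sec:proof}.

The nested sums $a_1+k_1(a_2+k_2(a_3+\cdots))$ that we use are a classical device. They go back to Specker \cite{Specker}, Higman \cite{Higman} and Dudley \cite{Dudley}; see Conner and Corson \cite{CC} for a general treatment. Dudley's work is the closest to ours. He combined this device with integer-valued norms, and once the seminorm above is introduced, our Claim~\ref{descent} can also be read as a case of his automatic continuity theorem, which we do not use. Our contribution is to apply the method to the seminorm of the whole set $K$, and to choose the multipliers $k_n=3\|a_n\|$. They require no recursion and reduce the estimates to the single line \eqref{eq:descent}.

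\section{The Baer-Specker group and its integer-valued seminorms}

Throughout, $\N=\{1,2,\dots\}$, the group $\Z$ is discrete, and $X=\Z^\N$ is the {\em Baer-Specker group\/}. No topology on $X$ is needed. The group
$$
G=\Hom(X,\Z)
$$
of all homomorphisms $X\to\Z$ receives its topology from the product $\Z^X$.

For $n\in\N$, we write $\delta_n\in X$ for the $n$th unit vector and $p_n\in G$ for the $n$th coordinate projection, and we put
$$
O_n=\{x\in X: x(1)=\dots=x(n)=0\}.
$$

Call $K\subseteq G$ {\em pointwise bounded\/} if the set $K(x)=\{g(x):g\in K\}$ is finite for each $x\in X$. Every compact $K$ has this property, since $K(x)$ is a continuous image of $K$ in the discrete space $\Z$.

\begin{fact}
\label{seminorm}
Let $K\subseteq G$ be non-empty and pointwise bounded. The non-negative integers
$$
\|x\|=\max_{g\in K}|g(x)|\qquad (x\in X)
$$
satisfy $\|kx\|=|k|\,\|x\|$ and $\|x+y\|\ge\bigl|\|x\|-\|y\|\bigr|$ for all $x,y\in X$ and $k\in\Z$.
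\end{fact}

\begin{proof}
Take maxima over $g\in K$ in $|g(kx)|=|k|\,|g(x)|$ and in $|g(x)|\le|g(x+y)|+|g(y)|$, and use the symmetry between $x$ and $y$.
\end{proof}

\section{Results}

We prove \cite[Theorem 3.1]{FHS} in the following form.

\begin{theorem}
\label{main}
Every pointwise bounded set $K\subseteq G$, and in particular every compact one, is finite. Moreover, there is $m\in\N$ such that
\begin{equation}
\label{eq:expansion}
g=g(\delta_1)p_1+\dots+g(\delta_m)p_m\quad\mbox{for all } g\in K.
\end{equation}
\end{theorem}

The corollaries below are known and play no part in the proof of Theorem~\ref{main}. We include them to show that the example of \cite{FHS} can be verified in full by elementary means.

The projections $p_n$ are linearly independent, as one sees by evaluating at the unit vectors. Hence Theorem~\ref{main} for one-point sets gives Specker's theorem.

\begin{corollary}[\cite{Specker}]
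\label{free}
$G$ is free abelian with basis $\{p_n:n\in\N\}$.
\end{corollary}

In \cite{FHS}, the next statement is obtained from the duality theory of prodiscrete groups and the theorem that duals of metrizable groups are $k$-spaces. An explicit compact subset of $\du{G}$ replaces both.

\begin{corollary}[{\cite[Corollary 3.2]{FHS}}]
\label{bidual}
The second dual of $G$ is discrete, and $\alpha_G$ is an algebraic isomorphism.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, the topology of $\du{G}$ is that of pointwise convergence. By Corollary~\ref{free}, the map $\chi\mapsto(\chi(p_n))_{n\in\N}$ therefore identifies $\du{G}$ with a topological subgroup of $\T^\N$. This subgroup contains the $n$th coordinate circle $T_n$, because $g\mapsto g(\delta_n)t$ is a character of $G$ for each $t\in\T$. The set $C=\bigcup_{n}T_n$ consists of the points with at most one non-zero coordinate, so it is closed in $\T^\N$ and hence compact. It generates a dense subgroup of $\T^\N$, so a character of $\du{G}$ is determined by its restriction to $C$.

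Fix an open neighbourhood $V$ of $0$ in $\T$ containing no non-trivial subgroup. A character $\xi$ of $\du{G}$ with $\xi(T_n)\subseteq V$ vanishes on $T_n$. Thus the open set $\{\xi:\xi(C)\subseteq V\}$ equals $\{0\}$, and the second dual is discrete.

An arbitrary character $\xi$ of $\du{G}$ acts on each circle $T_n$ as multiplication by an integer $c_n$. For all large $n$, continuity gives $\xi(T_n)\subseteq V$, and so $c_n=0$. Since $\alpha_G(g)$ acts on $T_n$ as multiplication by $g(\delta_n)$, the equation $\alpha_G(g)=\xi$ has exactly one solution, namely $g=\sum_n c_np_n$.
\end{proof}

\begin{corollary}[{\cite[Corollaries 3.4 and 3.5]{FHS}}]
$G$ is a countable free closed subgroup of $\Z^X\cong\Z^\cont$ which is not topologically isomorphic to its second dual.
\end{corollary}

\begin{proof}
The group $G$ is countable and free by Corollary~\ref{free}, and it is defined in $\Z^X$ by the closed conditions $g(x+y)=g(x)+g(y)$. Each neighbourhood of $0$ in $G$ contains the kernel of the restriction map $G\to\Z^Y$ for some finite $Y\subseteq X$. This kernel is non-trivial, as $G$ has infinite rank. So $G$ is not discrete, whereas its second dual is discrete by Corollary~\ref{bidual}.
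\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

We may assume that $K\neq\emptyset$. Let $\|\cdot\|$ be the seminorm from Fact~\ref{seminorm}.

\begin{claim}
\label{descent}
There is $m\in\N$ such that every $g\in K$ vanishes on $O_m$.
\end{claim}

\begin{proof}
If not, for each $n\in\N$ pick $a_n\in O_n$ with $\|a_n\|\ge1$. Put $k_n=3\|a_n\|$ and
$$
x_n=a_n+k_na_{n+1}+k_nk_{n+1}a_{n+2}+\cdots.
$$
Since $a_j\in O_j$, this sum has only finitely many non-zero terms in each coordinate. So $x_n\in X$ and $x_n=a_n+k_nx_{n+1}$. By Fact~\ref{seminorm}, and because $|3t-1|>t$ for every integer $t\ge0$,
\begin{equation}
\label{eq:descent}
\|x_n\|\ \ge\ \bigl|k_n\|x_{n+1}\|-\|a_n\|\bigr|\ =\ \|a_n\|\cdot\bigl|3\|x_{n+1}\|-1\bigr|\ >\ \|x_{n+1}\|.
\end{equation}
Thus $\|x_1\|>\|x_2\|>\cdots$, which is impossible for non-negative integers.
\end{proof}

\begin{claim}
Formula \eqref{eq:expansion} holds for this $m$, and $K$ is finite.
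\end{claim}

\begin{proof}
For each $x\in X$, the element $x-\sum_{i=1}^m x(i)\delta_i$ lies in $O_m$. Applying $g\in K$ to it gives \eqref{eq:expansion}. Each coefficient $g(\delta_i)$ in \eqref{eq:expansion} belongs to the finite set $K(\delta_i)$, so $K$ is finite.
\end{proof}

\end{document}
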